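\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf FOCK REPRESENTATIONS AND SHILOV BOUNDARIES OF QUANTUM BOUNDED SYMMETRIC DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pol}{\mathrm{Pol}(\mathfrak p^-)_q}
\newcommand{\Hol}{\mathbb C[\mathfrak p^-]_q}
\newcommand{\CD}{C(\overline{\mathbb D})_q}
\newcommand{\AD}{A(\mathbb D)_q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\maketitle

{\small We consider the $*$-algebra of polynomials on an arbitrary irreducible
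quantum bounded symmetric domain, the two exceptional domains included. We show
that its Fock representation dominates in norm every bounded $*$-representation,
and we list all the bounded irreducible ones. They are indexed by sets of
pairwise orthogonal non-compact positive roots, with a phase attached to each
root. We also prove the maximum principle: the Shilov boundary ideal is generated
by one quadratic element, and the boundary representations are those indexed by
the maximal orthogonal sets.}

\section{Introduction}

Let $\mathbb D\subset\mathfrak p^-$ be an irreducible bounded symmetric domain
and let $0<q<1$. The subject of this paper is the $*$-algebra $\Pol$ of
polynomials on the quantum analogue of $\mathbb D$, constructed by
S.~Sinel'shchikov and L.~Vaksman \cite{SV1}. For the matrix balls, D.~Shklyarov,
Sinel'shchikov and Vaksman \cite{SSV} proved that the Fock representation is the
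only faithful irreducible $*$-representation by bounded operators. The extension
to all domains is in \cite{SV2,V}. That theorem leaves the non-faithful
representations undescribed. Our main results determine all of them, for every
$\mathbb D$, show that they factor through the $C^*$-algebra of the Fock
representation, and single out those which form the Shilov boundary in the sense
of W.~Arveson \cite{Ar}.

Several special cases are known. The representations of the quantum ball were
found by W.~Pusz and S.~Woronowicz \cite{PW}. The $2\times2$ matrices were
treated by L.~Turowska and D.~Proskurin \cite{Tur,PT1}, and the symmetric
$2\times2$ matrices by O.~Bershtein \cite{Ber} and by J.~Johansson and Turowska
\cite{JT}. The strongest earlier result is due to O.~Giselsson \cite{G1}, who
obtained the norm inequality and the classification for square matrices of any
size by lifting representations to $\mathbb C[SU_{2n}]_q$. The Shilov boundary
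was found for the ball by Vaksman (see \cite{SV3}), for $2\times2$ matrices and
symmetric $2\times 2$ matrices in \cite{PT2,JT}, and for all square matrices by
Bershtein, Giselsson and Turowska \cite{BGT}. To our knowledge the results below
are new for the other domains. These include the series of symmetric and
skew-symmetric matrices, the Lie balls and the exceptional domains.

The paper has two parts, preceded by the statements in section \ref{main}. The
first part (sections \ref{aux} -- \ref{class}) places $\Pol$ in a class of
$*$-algebras that is closed under two ways of removing a generator, and
classifies representations by induction. The second part (sections \ref{K} --
\ref{bdry}) uses the symmetry under the maximal compact quantum subgroup to find
the Shilov boundary and the boundary representations.

Some ideas come from earlier work. Distinguishing cases by the behaviour of a
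corner generator is the approach of \cite{Tur,G1}. For square matrices the
algebra $\cA''$ of section \ref{remove} appears in \cite[Lemma 1]{BGT}. Formula
(\ref{model}) is an operator counterpart of G.~Cauchon's deleting of derivations
\cite{Cau}. Alternating a unitary dilation with a coaction, as in section
\ref{max}, is the strategy of \cite{JT,BGT}. We do not determine the topology of
the spectrum, nor the dependence of the $C^*$-algebra on $q$ (see \cite{G2} for
$2\times2$ matrices).

\section{Statement of the main results}\label{main}

All algebras are complex and unital. Unless stated otherwise, a
\emph{representation} is a $*$-representation by bounded operators in a Hilbert
space. We write $\mathbb T$ for the unit circle and $\cK$ for the compact
operators on $\ell^2=\ell^2(\mathbb Z_+)$.

Let $\mathfrak g$ be a simple complex Lie algebra with simple roots $\alpha_i$.
The real span $\mathsf E$ of the roots carries the invariant inner product whose
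least value $(\alpha,\alpha)$ on a root is $2$. If all roots have the same length
we call them long. Fix a simple root $\alpha_{i_0}$ that has coefficient $1$ in
the maximal root, and let $\deg\mu$ be the coefficient of $\alpha_{i_0}$ in
$\mu\in\mathsf E$. The degree defines a grading
$\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$, and every
irreducible bounded symmetric domain is realized in such a space $\mathfrak p^-$.

Let $\Phi$ be the set of roots of degree $1$. There are no roots of degree $2$,
so $(\beta,\gamma)\ge0$ for all $\beta,\gamma\in\Phi$. Fix a linear functional
$h$ on $\mathsf E$ that is positive on the simple roots and injective on $\Phi$.
It orders $\Phi$ as $\alpha_{i_0}=\beta_1<\beta_2<\dots<\beta_N$.

The Hopf $*$-algebra $U_q\mathfrak g$ has the usual generators $E_i$, $F_i$,
$K_i^{\pm1}$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Our conventions are those of
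\cite{SSV,SV2}:
\begin{gather*}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
\Delta(K_i)=K_i\otimes K_i,\\
K_i^*=K_i,\qquad E_i^*=K_iF_i\quad(i\ne i_0),\qquad E_{i_0}^*=-K_{i_0}F_{i_0}.
\end{gather*}
The antipode is denoted by $S$. The Hopf $*$-subalgebra $U_q\mathfrak k$ is
generated by all $K_i^{\pm1}$ and by $E_i,F_i$ with $i\ne i_0$.

We use the following properties, which belong to the construction of $\Pol$
\cite{SV1,SV2,V}.
\begin{itemize}
\item[(P1)] $\Pol$ is a $*$-algebra and a $U_q\mathfrak g$-module algebra, with
$(\xi f)^*=S(\xi)^*f^*$. It contains a module subalgebra $\Hol$ such that the
multiplication $\Hol\otimes(\Hol)^*\to\Pol$ is bijective. Here $*$ is the
involution.
\item[(P2)] $\Hol$ is the graded dual of the generalized Verma module with zero
highest weight. Its weight spaces have the same dimensions as those of a
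polynomial algebra in $N$ variables of weights $\beta_1,\dots,\beta_N$. Its
degree one component is a simple $U_q\mathfrak k$-module, and $F_{i_0}$ sends a
non-zero element of weight $\alpha_{i_0}$ to a non-zero constant.
\item[(P3)] For $f,g\in\Hol$, the product $g^*f$ is obtained by applying the
universal R-matrix to $g^*\otimes f$, flipping the factors and multiplying. On a
tensor product of vectors of weights $\mu,\mu'$ the R-matrix acts as
$q^{-(\mu,\mu')}(1+\sum_\nu\Theta_\nu)$. Here $\nu$ runs over the non-zero sums
of simple roots, the factors of $\Theta_\nu$ have weights $\nu$ and $-\nu$, and
$\Theta_{\alpha_i}=(q_i^{-1}-q_i)E_i\otimes F_i$.
\end{itemize}
For $\mathfrak g=\mathfrak{sl}_{m+n}$ and $i_0=n$ this is the algebra
$\mathrm{Pol}(\mathrm{Mat}_{m,n})_q$ of \cite{SSV}.

The Fock module $\mathcal H$ has one generator $v_0$ and the relations
$f^*v_0=0$ for $f\in\Hol$ of positive degree. By (P1), $f\mapsto fv_0$ identifies
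$\Hol$ with $\mathcal H$. Let $\omega$ be the constant term with respect to the
decomposition in (P1), and put $(fv_0,gv_0)=\omega(g^*f)$. This form is positive
definite and $\Pol$ acts by bounded operators. Both facts are known \cite{V}, and
both are reproved below. The resulting representation $T$ is the \emph{Fock
representation}. Let $\CD$ and $\AD$ be the norm closures of $T(\Pol)$ and
$T(\Hol)$.

\begin{theorem}\label{A}
Every representation $\pi$ of $\Pol$ satisfies $\|\pi(f)\|\le\|T(f)\|$ for all
$f$. Thus $\CD$ is the universal enveloping $C^*$-algebra of $\Pol$.
\end{theorem}

\pf See section \ref{class}. \done

Call a subset $\Gamma\subset\Phi$ \emph{orthogonal} if its elements are pairwise
orthogonal, and put
$$
\Phi_\Gamma=\{\beta\in\Phi\setminus\Gamma\;|\;(\beta,\gamma)=0\text{ for all }
\gamma\in\Gamma\text{ with }\gamma<\beta\}.
$$

\begin{theorem}\label{B}
i) The equivalence classes of irreducible representations of $\Pol$ are in
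bijection with the pairs $(\Gamma,\varphi)$, where $\Gamma\subset\Phi$ is
orthogonal and $\varphi\in\mathbb T^\Gamma$. The representation
$\pi_{\Gamma,\varphi}$ acts in $\ell^2(\mathbb Z_+^{\Phi_\Gamma})$, and
$\Gamma=\varnothing$ gives $T$.

ii) $\CD$ has a finite composition series whose subquotients are
$C(\mathbb T^\Gamma)\otimes\cK(\ell^2(\mathbb Z_+^{\Phi_\Gamma}))$, one for each
$\Gamma$. In particular it is of type I. Its $K$-groups are $K_0=\mathbb Z[1]$
and $K_1=0$.
\end{theorem}

\pf See section \ref{class}, where $\pi_{\Gamma,\varphi}$ is constructed. \done

{\sc Remark.} For $m\times n$ matrices the orthogonal subsets are the placements
of non-attacking rooks on an $m\times n$ board. For symmetric $2\times2$ matrices
there are five of them, matching the five series in \cite{Ber}. For the
exceptional domains there are $57$ and $208$. The same subsets index the orbits
of a Borel subgroup in $\mathfrak p^+$ \cite{Pan}.

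\medskip

Recall the terminology of \cite{Ar}. A closed ideal of $\CD$ is a \emph{boundary
ideal} if the quotient map is completely isometric on $\AD$. The largest one is
the \emph{Shilov boundary ideal}, and the quotient by it is the $C^*$-envelope of
$\AD$. A representation has the \emph{unique extension property} if it is the
only completely positive extension to $\CD$ of its restriction to $\AD$. An
irreducible representation with this property is a \emph{boundary
representation}.

For $\beta\in\Phi$ choose $z_\beta\in\Hol$ of weight $\beta$ with
$\|z_\beta v_0\|=1$, and set
$$
Y=\sum_{\beta\in\Phi}z_\beta z_\beta^*,\qquad \kappa=\|T(Y)\|.
$$

\begin{theorem}\label{C}
The Shilov boundary ideal of $\AD$ in $\CD$ is generated by $\kappa-T(Y)$. Every
representation that annihilates it has the unique extension property. The
$C^*$-envelope of $\AD$ is the quantum homogeneous space generated by the
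elements (\ref{gens}).
\end{theorem}

\pf See section \ref{max}. \done

\begin{theorem}\label{D}
$\pi_{\Gamma,\varphi}$ is a boundary representation if and only if $\Gamma$ is
maximal under inclusion among the orthogonal subsets of $\Phi$.
\end{theorem}

\pf See section \ref{bdry}. \done

Theorem \ref{C} is the analogue of a classical fact: the Shilov boundary of
$\mathbb D$ consists of the points of $\overline{\mathbb D}$ farthest from the
origin.

\section{An auxiliary class of \boldmath $*$-algebras}\label{aux}

In this section $\beta_1,\dots,\beta_N$ are arbitrary vectors of a Euclidean
space with linear functionals $\deg$ and $h$ such that
$$
(\beta_k,\beta_l)\ge0,\qquad \deg\beta_k=1,\qquad h(\beta_1)<\dots<h(\beta_N).
$$
Take letters $z_1,\dots,z_N$ of weights $\beta_1,\dots,\beta_N$. A \emph{word}
$f$ is a product of letters, without adjoints. Its weight $\wt f$ is the sum of
the weights of its letters, so its length is $\deg\wt f$. Put
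$Q_k=q^{(\beta_k,\beta_k)}$ and $[n]_k=(1-Q_k^n)/(1-Q_k)$. Consider relations of
the form
\begin{align}
z_lz_k&=q^{(\beta_k,\beta_l)}z_kz_l+p_{kl},&& k<l,\label{r1}\\
z_k^*z_l&=q^{(\beta_k,\beta_l)}z_lz_k^*+\delta_{kl}c_k+r_{kl},&&1\le k,l\le N,
\label{r2}
\end{align}
subject to the following conditions:
\begin{itemize}
\item $c_k>0$;
\item $p_{kl}$ is a linear combination of words in $z_{k+1},\dots,z_{l-1}$ of
weight $\beta_k+\beta_l$;
\item $r_{kl}$ is a linear combination of products $fg^*$, where $f$ is a
non-empty word in $z_1,\dots,z_{l-1}$, $g$ is a non-empty word in
$z_1,\dots,z_{k-1}$, and $\wt f-\wt g=\beta_l-\beta_k$.
\end{itemize}
A \emph{vacuum vector} is a vector $v_0$ with $(v_0,v_0)=1$ and $z_k^*v_0=0$ for
all $k$.

\begin{lemma}\label{orth}
Let operators $z_k$ and their adjoints satisfy (\ref{r2}) in a space with a
Hermitian form, not assumed positive, and let $v_0$ be a vacuum vector.

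i) If $f$ is a word in $z_{j+1},\dots,z_N$, then $z_j^*fv_0=0$.

ii) The vectors $z_1^{n_1}\cdots z_N^{n_N}v_0$ are pairwise orthogonal, and their
scalar squares are $\prod_kc_k^{n_k}[n_k]_k!$.
\end{lemma}

\pf We prove i) for all $j$ at once by induction on the length of $f$. Write
$f=z_lf_1$ with $l>j$ and apply (\ref{r2}). Every resulting term ends with some
$z_i^*$, $i\le j$, and this annihilates $f_1v_0$.

By i), $r_{kk}fv_0=0$ for every word $f$ in $z_k,\dots,z_N$. Hence
$z_k^*z_k^nfv_0=c_k[n]_kz_k^{n-1}fv_0$ for every word $f$ in
$z_{k+1},\dots,z_N$. To obtain ii), use this to remove from a scalar product
first the powers of $z_1$, then those of $z_2$, and so on. \done

{\sc Definition.} A \emph{triangular algebra} is a $*$-algebra $\cA$ defined by
generators $z_1,\dots,z_N$ and relations (\ref{r1}), (\ref{r2}), which acts in
some pre-Hilbert space with a vacuum vector. For $N=0$ this means
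$\cA=\mathbb C$.

\medskip

Relation (\ref{r1}) rewrites any word as a combination of ordered monomials of
the same weight: move $z_1$ to the left, then $z_2$, and so on. By (\ref{r2}) and
induction on $n$, the operator $z_k^*$ maps the span of the vectors $fv_0$, with
$f$ of length $n$, into the corresponding span for $n-1$. So the vectors in lemma
\ref{orth} ii) form an orthogonal basis of $\cA v_0$. Their norms, and the action
of the $z_k$ on them, depend only on the relations. We call $\cA v_0$ the
\emph{Fock module} of $\cA$. It is graded by weights, and different weight spaces
are orthogonal.

\section{The commutation relations in \boldmath $\Pol$}\label{rel}

\begin{proposition}\label{tri}
The form on $\mathcal H$ is positive definite. With the generators
$z_k=z_{\beta_k}$, the algebra $\Pol$ is triangular, $c_k=1$, and each $r_{kl}$
is a linear combination of products $z_jz_i^*$.
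\end{proposition}

\pf Start with any non-zero $z_k\in\Hol$ of weight $\beta_k$, and apply (P3) to
$z_k^*\otimes z_l$. The term $\Theta_\nu$ contributes products $fg^*$, where
$f,g\in\Hol$ have weights $\beta_l-\nu$ and $\beta_k-\nu$. By (P2) there are two
possibilities. If $\deg\nu=0$, these weights are $\beta_j$ and $\beta_i$ with
$j<l$ and $i<k$. Otherwise $\nu=\beta_k=\beta_l$ and the contribution is a
constant. This gives (\ref{r2}) with $c_k=(z_kv_0,z_kv_0)$.

Let us check that $c_k>0$. The functional $\omega$ is
$U_q\mathfrak k$-invariant, so (P1) gives $(\xi u,v)=(u,\xi^*v)$ for
$\xi\in U_q\mathfrak k$ and $u,v\in\mathcal H\simeq\Hol$. The involution of
$U_q\mathfrak k$ is the compact one, and the degree one component is simple. By
Schur's lemma the form on this component is a real multiple of a positive
definite form. Now $F_{i_0}z_1=d$ is a non-zero constant, and (P1) gives
$E_{i_0}z_1^*=q_{i_0}^{-2}\bar d$. By (P3),
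$c_1=(q_{i_0}^{-1}-q_{i_0})|d|^2>0$. So all $c_k$ are positive, and we rescale to
make them $1$.

By lemma \ref{orth} the ordered monomials applied to $v_0$ are orthogonal, with
positive scalar squares. By (P2) they form a basis of $\mathcal H$. Hence the
form is positive definite.

For $k<l$, expand $z_lz_kv_0$ in the basis vectors $z_iz_jv_0$ with $i\le j$ and
$\beta_i+\beta_j=\beta_k+\beta_l$. If $i<k$, then $z_i^*z_lz_kv_0=0$ by lemma
\ref{orth} i), so the coefficient vanishes. By (\ref{r2}),
$z_k^*z_lz_kv_0=q^{(\beta_k,\beta_l)}z_lv_0$, so the coefficient of $z_kz_lv_0$
is $q^{(\beta_k,\beta_l)}$. In the other terms $i>k$, and applying $h$ shows that
$j<l$. This proves (\ref{r1}), which is a relation of the Levendorskii--Soibelman
type \cite{LS}.

Finally, the products $fg^*$ of ordered monomials span the algebra defined by
these relations, and they form a basis of $\Pol$ by (P1). So the relations are
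defining. \done

\section{Removing the first generator}\label{remove}

Let $\cA$ be triangular with $N\ge1$. Put $Q=Q_1$, $c=c_1$, $[n]=[n]_1$,
$m_l=(\beta_1,\beta_l)$ and $R=\sqrt{c/(1-Q)}$. Since $r_{1l}=0$, we have
\begin{equation}\label{first}
z_1^*z_1=Qz_1z_1^*+c,\qquad z_1^*z_l=q^{m_l}z_lz_1^*\quad(l>1).
\end{equation}
Define operators in $\ell^2$ by $ae_n=\sqrt{c[n+1]}\,e_{n+1}$ and $De_n=q^ne_n$.
The operator $a$ generates the Toeplitz algebra $\cT\supset\cK$. The quotient map
$\cT\to C(\mathbb T)$ sends $a$ to the function $u\mapsto Ru$, and it sends $D^m$
to $0$ for $m>0$.

On the free algebra generated by $z_2,\dots,z_N$ define a linear map $\partial$
by
$$
\partial1=0,\qquad\partial z_l=p_{1l},\qquad
\partial(fg)=q^{(\beta_1,\wt g)}(\partial f)g+f\,\partial g.
$$
It raises weights by $\beta_1$ and preserves each subalgebra generated by
$z_2,\dots,z_j$. It is locally nilpotent. Indeed, if $f$ has length $n$ and
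$\partial^sf\ne0$, then $h(\wt f)+sh(\beta_1)\ge(n+s)h(\beta_2)$, which bounds
$s$. By (\ref{r1}), $fz_1=q^{(\beta_1,\wt f)}z_1f+\partial f$ in $\cA$. Induction
on $n$ gives
\begin{equation}\label{binom}
fz_1^n=\sum_{s=0}^n\frac{[n]!}{[s]!\,[n-s]!}\,q^{(n-s)(\beta_1,\wt f)}\,
z_1^{n-s}\,\partial^sf .
\end{equation}

\begin{lemma}\label{wold}
Let $H$ be the space of a representation of $\cA$, let
$H'=\operatorname{Ker}z_1^*$, let $H_p$ be the closed span of the spaces
$z_1^nH'$, and let $H_u=H_p^\perp$. Then $H_p$ and $H_u$ are $\cA$-invariant.
Moreover $H_p\simeq\ell^2\otimes H'$ with $z_1=a\otimes1$, and $R^{-1}z_1$ is
unitary on $H_u$.
\end{lemma}

\pf For $v\in H'$ we have $z_1^*z_1^nv=c[n]z_1^{n-1}v$. So $H_p$ reduces $z_1$,
and
\begin{equation}\label{ident}
z_1^nv\mapsto\sqrt{c^n[n]!}\;e_n\otimes v
\end{equation}
is the required unitary. On $H_u$ the operator $z_1$ is invertible, because
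$z_1^*$ is injective and $z_1^*z_1\ge c$. The self-adjoint operator
$y=R^2-z_1z_1^*$ satisfies $yz_1=Qz_1y$. On $H_u$ it is therefore similar to
$Qy$, and hence zero. Thus $R^{-1}z_1$ is unitary on $H_u$, and
$H_u=\bigcap_nz_1^nH$.

Let $l>1$. By (\ref{first}), $z_lH'\subset H'$, and then $z_lH_p\subset H_p$ by
(\ref{binom}). If $\partial^{s+1}z_l=0$, then (\ref{binom}) also gives
$z_lz_1^nH\subset z_1^{n-s}H$ for $n\ge s$. So $z_lH_u\subset H_u$. Hence both
subspaces reduce $z_l$. \done

We call a representation \emph{pure} if $H_u=0$. For a polynomial $f$ in
$z_2,\dots,z_N$ we write $f'$ for its restriction to $H'$. Put
$\lambda_s=(c^s[s]!)^{-1}$.

\begin{lemma}\label{pure}
There is a triangular algebra $\cA'$ with weights $\beta_2,\dots,\beta_N$ and the
following property. Let $H$ be the Fock module of $\cA$ or the space of a pure
representation. Then $z_2',\dots,z_N'$ satisfy the relations of $\cA'$, and under
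(\ref{ident})
\begin{equation}\label{model}
z_1=a\otimes1,\qquad
z_l=\sum_{s\ge0}\lambda_s\,D^{m_l}(a^*)^s\otimes(\partial^sz_l)'\qquad(l>1),
\end{equation}
the sum being finite. If $H$ is the Fock module of $\cA$, then $H'$ is that of
$\cA'$.
\end{lemma}

\pf In the Fock module, $H'$ is spanned by the basis vectors with $n_1=0$, so $H$
is the orthogonal sum of the spaces $z_1^nH'$ in this case too. Compare
(\ref{binom}) with $(z_1^*)^sz_1^nv=c^s\frac{[n]!}{[n-s]!}z_1^{n-s}v$ for
$v\in H'$. This shows that a word $f$ in $z_2,\dots,z_N$ acts as
$$
\sum_s\lambda_sD^{(\beta_1,\wt f)}(a^*)^s\otimes(\partial^sf)'.
$$
In particular (\ref{model}) holds. Let $P$ be the orthogonal projection onto
$H'$. Since $(a^se_0,a^te_0)=\delta_{st}\lambda_s^{-1}$, any two such words
satisfy
\begin{equation}\label{comp}
Pfg^*|_{H'}=\sum_{s\ge0}\lambda_s(\partial^sf)'\,\big((\partial^sg)'\big)^*.
\end{equation}

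The relations (\ref{r1}) with $k>1$ restrict to $H'$ unchanged. Now compress
(\ref{r2}) to $H'$, for $k,l>1$. The left side becomes $(z_k')^*z_l'$. By
(\ref{comp}), $z_lz_k^*$ becomes $z_l'(z_k')^*$ plus the terms with $s\ge1$. In
those terms $\partial^sz_l$ involves only $z_2,\dots,z_{l-1}$, and
$\partial^sz_k$ involves only $z_2,\dots,z_{k-1}$.

For a term $fg^*$ of $r_{kl}$, use (\ref{r1}) to write $f=f_0+z_1f_1$ and
$g=g_0+z_1g_1$. Here $f_0$ is a polynomial in $z_2,\dots,z_{l-1}$ of weight
$\wt f$, and $g_0$ is a polynomial in $z_2,\dots,z_{k-1}$ of weight $\wt g$. As
$Pz_1=0$, the compression of $fg^*$ equals that of $f_0g_0^*$, which is given by
(\ref{comp}).

We obtain relations of the form (\ref{r2}), with the same constants $c_k$ and
with coefficients independent of $H$. Take them, with (\ref{r1}), as the
definition of $\cA'$. When $H$ is the Fock module, $v_0$ is a cyclic vacuum
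vector in $H'$. So $\cA'$ is triangular. \done

By (\ref{model}) and induction on $N$ we obtain

\begin{corollary}\label{bounded}
A triangular algebra $\cA$ acts in its Fock module by bounded operators. The
$C^*$-algebra $C(\cA)$ that they generate is contained in $\cT\otimes C(\cA')$.
\end{corollary}

We write $T$ for the Fock representation of $\cA$. Evaluating the first tensor
factor at $u\in\mathbb T$ gives a representation $T_{(u)}$ of $\cA$ in the Fock
space of $\cA'$. Let $I=\{l>1\,|\,m_l=0\}$.

\begin{lemma}\label{unitary}
There is a triangular algebra $\cA''$ with weights $\beta_l$, $l\in I$, and the
following properties.

i) In a representation of $\cA$ with $H_p=0$, the unitary $U=R^{-1}z_1$ is
central, $z_l=0$ for $l\notin I\cup\{1\}$, and the $z_l$ with $l\in I$ satisfy
the relations of $\cA''$.

ii) For every $u\in\mathbb T$, the representation of $\cA''$ obtained in this way
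from $T_{(u)}$ contains the Fock representation of $\cA''$.
\end{lemma}

\pf By (\ref{first}), $U^*z_lU=q^{m_l}z_l$. Taking norms gives $z_l=0$ when
$m_l>0$. For $l\in I$, the unitary $U$ commutes with $z_l$ and hence with
$z_l^*$.

In the relations with $k,l\in I$, discard the terms that contain a vanishing
generator. The letter $z_1$ does not occur in $p_{kl}$. For a remaining term
$fg^*$ of $r_{kl}$ we have $(\wt f-\wt g,\beta_1)=0$, so $f$ and $g$ contain
$z_1$ the same number $n$ of times. Hence $fg^*=R^{2n}\tilde f\tilde g^*$, where
the tilde means that $z_1$ is deleted. The words $\tilde f,\tilde g$ have equal
length and $\wt\tilde f-\wt\tilde g=\beta_l-\beta_k$. If they are empty, then
$k=l$ and the term is a constant. We get relations of the form (\ref{r1}),
(\ref{r2}), independent of the representation, with new constants $c_l''$. They
define $\cA''$.

It remains to find a vacuum vector and to check that $c_l''>0$. For $l\in I$,
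$$
T_{(u)}(z_l)=\sum_{s\ge0}\lambda_s(R\bar u)^s(\partial^sz_l)'.
$$
None of the polynomials $\partial^sz_l$ has a constant term, so
$T_{(u)}(z_l)^*v_0=0$. The vectors $(\partial^sz_l)'v_0$ have distinct weights.
Therefore
$$
c_l''=\|T_{(u)}(z_l)v_0\|^2\ge\|z_l'v_0\|^2=c_l>0.
$$
Thus $\cA''$ is triangular, and $v_0$ generates its Fock module. \done

\section{A proof of theorems \ref{A} and \ref{B}}\label{class}

We prove both theorems for every triangular algebra $\cA$, with
$\Phi=\{\beta_1,\dots,\beta_N\}$ and with $C(\cA)$ in place of $\CD$. By
proposition \ref{tri} this is enough. We use induction on $N$. The case $N=0$ is
trivial, so let $N\ge1$ and assume the theorems for $\cA'$ and $\cA''$.

\begin{lemma}\label{exact}
There is an exact sequence
\begin{equation}\label{seq}
0\to\cK\otimes C(\cA')\to C(\cA)\to C(\mathbb T)\otimes C(\cA'')\to0.
\end{equation}
The quotient map sends $z_1$ to $Ru\otimes1$, sends $z_l$ to $1\otimes z_l$ for
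$l\in I$, and annihilates the other generators.
\end{lemma}

\pf The algebra $C(\cA)$ contains $\cT\otimes1$, and in particular $P$. It also
contains $Pz_lP$, which is $z_l'$ tensored with the projection onto $e_0$. Hence
it contains $\cK\otimes C(\cA')$. The quotient by this ideal lies in
$C(\mathbb T)\otimes C(\cA')$, so the representations $T_{(u)}$ separate its
elements. By lemma \ref{unitary} i) and theorem \ref{A} for $\cA''$, this
quotient is a homomorphic image of $C(\mathbb T)\otimes C(\cA'')$. By lemma
\ref{unitary} ii), a function $\mathbb T\to C(\cA'')$ in the kernel vanishes at
every point. \done

\noindent{\bf Proof} of theorem \ref{A}. By lemma \ref{wold} it suffices to treat
two cases. If $\pi$ is pure, it induces a representation $\pi'$ of $\cA'$, which
extends to $C(\cA')$ by induction. Then (\ref{model}) says that
$\pi=(\mathrm{id}\otimes\pi')\circ T$. If $H_p=0$, then $\pi$ factors through
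$C(\mathbb T)\otimes C(\cA'')$, by lemma \ref{unitary} i) and induction. In both
cases $\pi$ factors through $C(\cA)$. \done

\noindent{\bf Proof} of theorem \ref{B}. An irreducible representation is either
pure or has $H_p=0$. Every representation $\pi'$ of $\cA'$ arises from a pure
one, namely $(\mathrm{id}\otimes\pi')\circ T$. Since $a$ is irreducible, the
intertwiners of two pure representations are exactly the operators $1\otimes X$
with $X$ intertwining the representations of $\cA'$. So the pure irreducible
representations of $\cA$ correspond bijectively to the irreducible
representations of $\cA'$. By (\ref{seq}), the other irreducible representations
correspond bijectively to the pairs $(u,\pi'')$, with $u\in\mathbb T$ and $\pi''$
an irreducible representation of $\cA''$.

We can now define $\pi_{\Gamma,\varphi}$ recursively.
\begin{itemize}
\item If $\beta_1\notin\Gamma$, it is given by (\ref{model}), with $\cA'$ acting
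by its own representation $\pi_{\Gamma,\varphi}$.
\item If $\beta_1\in\Gamma$, then $z_1=R\varphi(\beta_1)$, the generators $z_l$
with $l\notin I\cup\{1\}$ vanish, and $\cA''$ acts by the representation labelled
by $\Gamma\setminus\{\beta_1\}$ and the restriction of $\varphi$.
\end{itemize}
Every pair $(\Gamma,\varphi)$ occurs exactly once, and each element of
$\Phi_\Gamma$ contributes one factor $\ell^2$. This proves i).

The composition series is obtained from (\ref{seq}) by induction. The inclusion
$\cT\otimes1\subset C(\cA)$ maps the extension
$0\to\cK\to\cT\to C(\mathbb T)\to0$ to (\ref{seq}). By induction it induces
isomorphisms on the $K$-groups of the ideals and of the quotients. By the five
lemma it induces an isomorphism $K_*(\cT)\to K_*(C(\cA))$. Since
$K_0(\cT)=\mathbb Z[1]$ and $K_1(\cT)=0$, this proves ii). \done

We return to $\Pol$ and record two properties. Both follow by induction, because
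(\ref{model}) and the relations of $\cA'$ and $\cA''$ are homogeneous.
\begin{itemize}
\item[(W1)] Give the standard basis vector $e_{\mathbf n}$,
$\mathbf n\in\mathbb Z_+^{\Phi_\Gamma}$, the weight $\sum n_\beta\beta$. Then
$\pi_{\Gamma,\varphi}(z_\beta)$ shifts weights by $\beta$ modulo the span of
$\Gamma$.
\item[(W2)] Let $\tau$ be a unitary character of the weight lattice. The
automorphism $z_\beta\mapsto\tau(\beta)z_\beta$ transforms
$\pi_{\Gamma,\varphi}$ into a representation equivalent to
$\pi_{\Gamma,\tau\varphi}$.
\end{itemize}

{\sc Remark.} The uniqueness statement of \cite{SSV} follows from theorem
\ref{B}. The image of $\pi_{\Gamma,\varphi}$ lies in a tensor product of
$|\Phi_\Gamma|$ algebras, each generated by operators of the form $a,a^*,D$ and
each of Gelfand--Kirillov dimension $2$. The algebra $\Pol$ has dimension $2N$.
So $\pi_{\Gamma,\varphi}$ is not faithful when $\Gamma\ne\varnothing$.

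\section{The compact quantum group \boldmath $K$}\label{K}

Put $\Phi_0=\Phi$. As long as $\Phi_k\ne\varnothing$, let $\gamma_{k+1}$ and
$\theta_k$ be its smallest and largest elements, and let $\Phi_{k+1}$ be the set
of its elements orthogonal to $\gamma_{k+1}$. The process ends with
$\Phi_r=\varnothing$. The roots $\gamma_1,\dots,\gamma_r$ are Harish-Chandra's
strongly orthogonal roots.

Two root lengths occur only in the cases
\begin{equation}\label{BC}
B_n:\ \Phi=\{\varepsilon_1\}\cup\{\varepsilon_1\pm\varepsilon_j\,|\,j>1\},\qquad
C_n:\ \Phi=\{\varepsilon_i+\varepsilon_j\,|\,i\le j\}.
\end{equation}
These lists show that all the $\gamma_j$ and $\theta_k$ are long. Let $W$ be the
Weyl group of $\mathfrak k$. We use the following classical fact
\cite[section 2]{RRS}.
\begin{itemize}
\item[(R)] Every sequence of $k$ pairwise orthogonal long roots in $\Phi$ has
$k\le r$ and is $W$-conjugate to $(\gamma_1,\dots,\gamma_k)$.
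\end{itemize}

\begin{lemma}\label{chain}
For $k<r$ there is a chain $\gamma_{k+1}=\eta_0,\eta_1,\dots,\eta_m=\theta_k$ in
$\Phi_k$ with $\eta_j=s_{i_j}\eta_{j-1}$. Here each $\alpha_{i_j}$, $j\ge1$, is a
simple root of $\mathfrak k$ orthogonal to $\gamma_1,\dots,\gamma_k$, and
$(\eta_{j-1},\alpha_{i_j})<0$.
\end{lemma}

\pf Let $W_k$ be generated by the reflections in the simple roots of
$\mathfrak k$ orthogonal to $\gamma_1,\dots,\gamma_k$. It preserves $\Phi_k$. As
$\gamma_{k+1}$ and $\theta_k$ are the extreme elements of $\Phi_k$, they are
respectively antidominant and dominant for $W_k$. So the stabilizer of
$\gamma_{k+1}$ in $W_k$ is $W_{k+1}$. By induction, $W_k$ is the pointwise
stabilizer of $\gamma_1,\dots,\gamma_k$ in $W$. By (R),
$\theta_k\in W_k\gamma_{k+1}$. The dominant element of an orbit is reached from
any other element by reflections of the stated kind. \done

Let $\mathbb C[K]_q$ be the Hopf $*$-algebra of matrix elements of finite
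dimensional weight $U_q\mathfrak k$-modules (see \cite{KS}). Let $C(K)_q$ be its
enveloping $C^*$-algebra, and fix a faithful representation $\sigma_K$ of
$C(K)_q$. The action of $U_q\mathfrak k$ on $\Pol$ is locally finite, so by (P1)
it dualizes to a coaction by a $*$-homomorphism
$$
\Delta_K:\Pol\to\Pol\otimes\mathbb C[K]_q,\qquad
\Delta_K(z_\gamma)=\sum_{\beta\in\Phi}z_\beta\otimes t_{\beta\gamma}.
$$
The $z_\beta$ are orthonormal for an invariant form, so the matrix
$(t_{\beta\gamma})$ is unitary and $t_{\beta\gamma}^*=S(t_{\gamma\beta})$.

For representations $\pi$ of $\Pol$ and $\sigma$ of $\mathbb C[K]_q$, put
$\pi\star\sigma=(\pi\otimes\sigma)\circ\Delta_K$. It is weakly contained in
$\pi\star\sigma_K$. By coassociativity,
$(\pi\star\sigma)\star\sigma'=\pi\star\sigma''$ with
$\sigma''=(\sigma\otimes\sigma')\circ\Delta$.

Let $\rho$ be the half sum of the positive roots, and put
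$\widetilde Y=\sum_\beta q^{2(\rho,\beta)}z_\beta^*z_\beta$.

\begin{lemma}\label{inv}
The elements $Y$ and $\widetilde Y$ are $\Delta_K$-invariant, and
$\widetilde Y=b_0+b_1Y$ for some constants $b_0,b_1$.
\end{lemma}

\pf The invariance of $Y$ follows from unitarity. Apply $S$ to
$\sum_\gamma S(t_{\beta'\gamma})t_{\gamma\beta}=\delta_{\beta\beta'}$ and use
$S^2(t_{\beta'\gamma})=q^{2(\rho,\gamma-\beta')}t_{\beta'\gamma}$. This gives
$$
\sum_\gamma q^{2(\rho,\gamma)}t_{\beta\gamma}^*t_{\beta'\gamma}
=q^{2(\rho,\beta)}\delta_{\beta\beta'},
$$
which is the invariance of $\widetilde Y$. By proposition \ref{tri},
$\widetilde Y$ is a constant plus an element of the span of the
$z_\beta z_\gamma^*$. By Schur's lemma the invariants in this span are the
multiples of $Y$. \done

\begin{lemma}\label{su2}
For each $i\ne i_0$ there is a representation $\sigma_i$ of $\mathbb C[K]_q$ in
$\ell^2$ with the following properties for every long root $\eta\in\Phi$.

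i) If $(\eta,\alpha_i)=0$, then
$\sigma_i(t_{\eta\beta})=\sigma_i(t_{\beta\eta})=\delta_{\beta\eta}$ for all
$\beta$.

ii) If $(\eta,\alpha_i)<0$, then $\sigma_i(t_{\eta\beta})^*e_0=0$ for all
$\beta\ne s_i\eta$.
\end{lemma}

\pf Restriction to the subalgebra generated by $E_i,F_i,K_i^{\pm1}$ is a
$*$-homomorphism $\mathbb C[K]_q\to\mathbb C[SU_2]_{q_i}$. Compose it with the
standard representation, in which $t_{21}e_n=q_i^ne_n$. Here the indices $1$ and
$2$ label the highest and the lowest vector of the two-dimensional module.

A long root is an end of its $\alpha_i$-string. So in case i) the element
$z_\eta$ spans a trivial submodule. In case ii) it is the lowest vector of a
simple submodule with highest vector $z_{s_i\eta}$. If this submodule has
dimension $n+1$, it embeds isometrically in the $n$-th tensor power of the
two-dimensional module. So $t_{\eta,s_i\eta}$ restricts to a unimodular multiple
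of $t_{21}^n$, and $\|\sigma_i(t_{\eta,s_i\eta})^*e_0\|=1$. The claim now follows
from $\sum_\beta t_{\eta\beta}t_{\eta\beta}^*=1$. \done

\section{The maximum principle}\label{max}

Put $\cA_0=\Pol$ and $\cA_{k+1}=(\cA_k)''$. The weights of $\cA_k$ form the set
$\Phi_k$. Let $R_{k+1}$ be the constant $R$ of section \ref{remove} for $\cA_k$.
By lemmas \ref{unitary} and \ref{exact}, the representations of $\cA_k$ are the
same as the representations of $\Pol$ with $z_{\gamma_j}=R_j$ for $j\le k$.

Let $T_k$ be the representation of $\Pol$ given by the Fock representation of
$\cA_k$. It is labelled by $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ and $\varphi=1$.
Thus $T_0=T$. The last one, $\chi=T_r$, is the character that sends
$z_{\gamma_j}$ to $R_j$ and the other generators to $0$.

Write $\pi_1\preceq\pi_2$ if $\|\pi_1(b)\|\le\|\pi_2(b)\|$ for every matrix $b$
over $\Hol$. Weak containment implies this relation. The coaction maps $\Hol$
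into $\Hol\otimes\mathbb C[K]_q$. Compressing the second factor to finite
dimensional subspaces, we see that $\pi_1\preceq\pi_2$ implies
$\pi_1\star\sigma\preceq\pi_2\star\sigma$.

\begin{lemma}\label{step}
$T_k\preceq T_{k+1}\star\sigma_K$ for $k<r$.
\end{lemma}

\pf Let $n=|\Phi_k|$. Apply the operation $\cA\mapsto\cA'$ to $\cA_k$ a total of
$n-1$ times. The result has one generator $z$, of weight $\theta_k$, and one
relation $z^*z=Qzz^*+c$. In this proof $a$ and $R$ refer to that algebra.

Formula (\ref{model}) involves no adjoints of the $z_l'$. Iterating it, we assign
to each matrix $b$ over $\Hol$ a polynomial $\sum_jb_j\otimes z^j$, whose
coefficients are matrices over $\cT^{\otimes(n-1)}$. The substitution $z=a$ gives
$T_k(b)$. The substitution $z=Ru$, $u\in\mathbb T$, gives $\pi_u(b)$, where
$\pi_u$ is labelled by $\{\gamma_1,\dots,\gamma_k,\theta_k\}$ and
$(1,\dots,1,u)$. Since $\|a\|=R$, von Neumann's inequality with operator
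coefficients (see \cite{Pau}) yields $T_k\preceq\bigoplus_u\pi_u$. It remains to
show that every $\pi_u$ is weakly contained in $T_{k+1}\star\sigma_K$.

Say that a representation $\pi$ is \emph{adapted} to $\eta\in\Phi_k$ if
$\pi(z_{\gamma_j})=R_j$ for $j\le k$ and there is a vector $v\ne0$ with
$$
\pi(z_\beta)^*v=0\qquad\text{for all }\beta\notin\{\gamma_1,\dots,\gamma_k,\eta\}.
$$
The representation $T_{k+1}$, with its vacuum vector, is adapted to
$\gamma_{k+1}$. Take the chain of lemma \ref{chain}. Suppose that $\pi$ is
adapted to $\eta_{j-1}$, and put $i=i_j$. By lemma \ref{su2} i), the generators
$z_{\gamma_1},\dots,z_{\gamma_k}$ act in $\pi\star\sigma_i$ by the same scalars
as in $\pi$. For $\beta\notin\{\gamma_1,\dots,\gamma_k,\eta_j\}$ we have
$$
(\pi\star\sigma_i)(z_\beta)^*(v\otimes e_0)
=\sum_{\beta'}\pi(z_{\beta'})^*v\otimes\sigma_i(t_{\beta'\beta})^*e_0=0.
$$
Indeed, the terms with $\beta'\in\{\gamma_1,\dots,\gamma_k,\eta_{j-1}\}$ vanish
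by lemma \ref{su2}, and the others by the choice of $v$. So $\pi\star\sigma_i$ is
adapted to $\eta_j$. At the end of the chain we have a representation
$\pi=T_{k+1}\star\sigma$ adapted to $\theta_k$.

Regard $\pi$ as a representation of $\cA_k$. Its vector $v$ is annihilated by the
adjoints of the first $n-1$ generators. So $v$ remains in the space $H'$ each
time we take the pure part and pass from $\cA$ to $\cA'$. After $n-1$ steps we
find a non-zero subrepresentation of $\pi$ that is obtained from the iterated
formula (\ref{model}) by substituting an operator $z$ with $z^*z=Qzz^*+c$. By
lemma \ref{wold}, $C^*(z)$ has a character $z\mapsto Ru_0$. Hence $\pi_{u_0}$ is
weakly contained in $\pi$.

Given $u$, choose a unitary character $\tau$ of the weight lattice with
$\tau(\gamma_j)=1$ for $j\le k$ and $\tau(\theta_k)=u/u_0$. It defines a
one-dimensional representation of $\mathbb C[K]_q$ with
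$t_{\beta\gamma}\mapsto\tau(\beta)\delta_{\beta\gamma}$. By (W2), $\pi_u$ is
weakly contained in $\pi\star\tau$, and hence in $T_{k+1}\star\sigma_K$. \done

\noindent{\bf Proof} of theorem \ref{C}. By lemma \ref{step},
$$
T\preceq T_1\star\sigma_K\preceq(T_2\star\sigma_K)\star\sigma_K
\preceq T_2\star\sigma_K\preceq\dots\preceq\chi\star\sigma_K .
$$
By theorem \ref{A}, $\jmath=\chi\star\sigma_K$ extends to $\CD$. We have just
shown that it is completely isometric on $\AD$, so $\operatorname{Ker}\jmath$ is
a boundary ideal. The image of $\jmath$ is the $C^*$-subalgebra of $C(K)_q$
generated by
\begin{equation}\label{gens}
\jmath(z_\beta)=\sum_{j=1}^rR_j\,t_{\gamma_j\beta},\qquad\beta\in\Phi .
\end{equation}

By lemma \ref{inv}, $\jmath(Y)=\chi(Y)$ and
$\jmath(\widetilde Y)=\chi(\widetilde Y)$ are scalars. The norms of $T(Y)$ and
$T(\widetilde Y)$ are the squared norms of a row and of a column with entries in
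$\AD$, so $\jmath$ preserves them. Therefore
\begin{equation}\label{kappa}
\kappa=\chi(Y)=R_1^2+\dots+R_r^2,\qquad\|T(\widetilde Y)\|=b_0+b_1\kappa .
\end{equation}
Let $J$ be the closed ideal generated by $\kappa-T(Y)$. Then
$J\subset\operatorname{Ker}\jmath$.

Let $\pi$ annihilate $J$, and let $\Psi$ be a completely positive map on $\CD$
that agrees with $\pi$ on $\AD$. We omit $T$ from the notation. The Schwarz
inequality gives $\Psi(z_\beta z_\beta^*)\ge\pi(z_\beta)\pi(z_\beta)^*$. Summing
over $\beta$, we get $\kappa\ge\Psi(Y)\ge\pi(Y)=\kappa$. So equality holds for
each $\beta$. As $\pi(\widetilde Y)=b_0+b_1\kappa=\|\widetilde Y\|$, the same
argument gives $\Psi(z_\beta^*z_\beta)=\pi(z_\beta)^*\pi(z_\beta)$. Thus every
$z_\beta$ lies in the multiplicative domain of $\Psi$, and $\Psi=\pi$. This is
the unique extension property.

A representation $\pi$ with this property annihilates every boundary ideal $J'$.
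Indeed, by Arveson's extension theorem $\pi|_{\AD}$ has a completely positive
extension that factors through $\CD/J'$, and this extension must be $\pi$. Taking
for $\pi$ a faithful representation of $\CD/J$, we get $J'\subset J$. In
particular $J=\operatorname{Ker}\jmath$, and it is the largest boundary ideal.
\done

\section{Boundary representations}\label{bdry}

By the previous section, $\pi_{\Gamma,\varphi}$ is a boundary representation if
and only if $\pi_{\Gamma,\varphi}(Y)=\kappa$. We test this equality with weighted
traces. By proposition \ref{tri},
$$
z_\beta^*z_\beta=q^{(\beta,\beta)}z_\beta z_\beta^*+1
+\sum_{\gamma<\beta}b_{\beta\gamma}z_\gamma z_\gamma^*
$$
for some constants $b_{\beta\gamma}$. Let $\mu\in\mathsf E$, and let $\psi$ be a
state with $\psi(z_\beta z_\beta^*)=q^{(\mu,\beta)}\psi(z_\beta^*z_\beta)$ for
all $\beta$. Then the numbers $y_\beta=\psi(z_\beta z_\beta^*)$ solve the
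triangular system
\begin{equation}\label{sys}
\big(q^{-(\mu,\beta)}-q^{(\beta,\beta)}\big)y_\beta
=1+\sum_{\gamma<\beta}b_{\beta\gamma}y_\gamma,\qquad\beta\in\Phi .
\end{equation}
This system has a unique solution off the hyperplanes $(\mu+\beta,\beta)=0$, none
of which contains $0$. Let $G(\mu)=\sum_\beta y_\beta$ be the sum of that
solution. It is a rational function of the variables $q^{(\mu,\alpha_i)}$, and
identities for $G$ are understood off these hyperplanes. Taking $\psi=\chi$ gives
$G(0)=\kappa$.

\begin{lemma}\label{trace}
i) $\pi_{\Gamma,\varphi}(Y)=\kappa$ if and only if $G\equiv\kappa$ on
$\Gamma^\perp$.

ii) $G$ is $W$-invariant.
\end{lemma}

\pf Consider the relatively open cone
$$
\Omega_\Gamma=\{\mu\in\Gamma^\perp\;|\;(\mu,\beta)>0\text{ for all }
\beta\in\Phi_\Gamma\}.
$$
We first show that it is non-empty. For a large number $M$, define
$\mu\in\Gamma^\perp$ by
$$
(\mu,x)=M\deg x-h(x)
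-\sum_{\gamma\in\Gamma}\frac{(x,\gamma)}{(\gamma,\gamma)}\big(M-h(\gamma)\big),
\qquad x\in\mathsf E .
$$
For $\beta\in\Phi_\Gamma$ put $n_\gamma=2(\beta,\gamma)/(\gamma,\gamma)\ge0$. The
vector $\beta-\sum n_\gamma\gamma$ is the image of $\beta$ under a product of
reflections. So it is a root, its degree is at least $-1$, and
$\sum n_\gamma\le2$. If $\sum n_\gamma<2$, then $(\mu,\beta)>0$ for large $M$. If
$\sum n_\gamma=2$, then
$(\mu,\beta)=\frac12\sum n_\gamma(h(\gamma)-h(\beta))$, which is positive by the
definition of $\Phi_\Gamma$.

For $\mu\in\Omega_\Gamma$, let $q^\mu$ be the operator that multiplies the basis
vectors of weight $\nu$ by $q^{(\mu,\nu)}$. It is positive, injective and of
trace class. Write $\pi=\pi_{\Gamma,\varphi}$. By (W1),
$q^\mu\pi(z_\beta)=q^{(\mu,\beta)}\pi(z_\beta)q^\mu$. So the state with density
proportional to $q^\mu$ leads to (\ref{sys}), and
\begin{equation}\label{tr}
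G(\mu)=\frac{\Tr\big(q^\mu\pi(Y)\big)}{\Tr q^\mu},\qquad\mu\in\Omega_\Gamma .
\end{equation}
By theorem \ref{A}, $\pi(Y)\le\kappa$. Hence the right side equals $\kappa$ if
and only if $\pi(Y)=\kappa$. Since $G$ is rational, this proves i).

For ii), take $\Gamma=\varnothing$. The cone $\Omega_\varnothing$ is open and
$W$-stable. As $Y$ is invariant, $T(Y)$ commutes with $U_q\mathfrak k$ on each
finite dimensional graded component of $\mathcal H$. On such a component both
traces in (\ref{tr}) are linear combinations of characters of
$U_q\mathfrak k$-modules, and so are $W$-invariant. \done

\noindent{\bf Proof} of theorem \ref{D}. Call $\Gamma$ \emph{good} if
$G\equiv\kappa$ on $\Gamma^\perp$. By lemma \ref{trace} this property is
$W$-invariant, and we must show that it is equivalent to maximality.

We have $(T_k(Y)v_0,v_0)=R_1^2+\dots+R_k^2$. By (\ref{kappa}), the set
$\{\gamma_1,\dots,\gamma_k\}$ is good exactly when $k=r$, that is, exactly when
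it is maximal. By (R), this settles all sets of long roots.

Now let $\Gamma$ contain a short root, so that we are in one of the cases
(\ref{BC}). In type $B_n$ we must have $\Gamma=\{\varepsilon_1\}$, which is
maximal. In type $C_n$, suppose that $\Gamma$ is not maximal. Then some index
occurs in none of its roots. Replace each short root
$\varepsilon_i+\varepsilon_j\in\Gamma$ by $2\varepsilon_i$ and $2\varepsilon_j$.
This gives a non-maximal orthogonal set $\widetilde\Gamma$ of long roots with
$\widetilde\Gamma^\perp\subset\Gamma^\perp$. Since $\widetilde\Gamma$ is not
good, neither is $\Gamma$.

Finally, let $\Gamma$ be maximal, in type $B_n$ or $C_n$. Then some element of
$W$ acts on $\Gamma^\perp$ as $-1$. In type $B_n$ it changes the signs of
$\varepsilon_2,\dots,\varepsilon_n$. In type $C_n$ it is the product of the
transpositions $(ij)$ over the short roots
$\varepsilon_i+\varepsilon_j\in\Gamma$.

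Choose $\mu\in\Omega_\Gamma$ whose inner products with all roots are integers.
Let $g$ be the rational function of one variable with $g(q^s)=G(s\mu)$. By lemma
\ref{trace} ii), $g(\zeta)=g(\zeta^{-1})$. The denominators
$\zeta^{-(\mu,\beta)}-q^{(\beta,\beta)}$ in (\ref{sys}) do not vanish for
$|\zeta|=1$, so $g$ has no poles on the unit circle. By (\ref{tr}),
$$
g(\zeta)=\prod_{\beta\in\Phi_\Gamma}\big(1-\zeta^{(\mu,\beta)}\big)
\sum_{\mathbf n}\big(\pi_{\Gamma,\varphi}(Y)e_{\mathbf n},e_{\mathbf n}\big)\,
\zeta^{\sum_\beta n_\beta(\mu,\beta)},
$$
and the series converges for $|\zeta|<1$. Hence $g$ has no poles on the Riemann
sphere, and $g\equiv g(1)=G(0)=\kappa$. By (\ref{tr}) again,
$\pi_{\Gamma,\varphi}(Y)=\kappa$, so $\Gamma$ is good. \done

\end{document}
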